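\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\Qb}{\overline{\mathbb Q}_p}
\newcommand{\Zb}{\overline{\mathbb Z}_p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fS}{\mathfrak S}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
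\newcommand{\Acr}{A_{\mathrm{cris}}}
\newcommand{\Bcr}{B_{\mathrm{cris}}}
\newcommand{\Bst}{B_{\mathrm{st}}}
\newcommand{\Bdr}{B_{\mathrm{dR}}}
\newcommand{\Dcr}{D_{\mathrm{cris}}}
\newcommand{\Ddr}{D_{\mathrm{dR}}}
\newcommand{\hA}{\widehat A}
\newcommand{\har}{HC^{\mathrm{ar}}}
\newcommand{\detr}{\mathrm{det}_\infty}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Cyclic homology and the local factors at all places]
{Cyclic homology, bounded denominators\\ and the local factors at all places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connes and Consani wrote the archimedean local factors of a smooth projective variety over a number field as regularized determinants on cyclic homology. We extend their formula to all places and to all separated schemes of finite type, using only ordinary cyclic homology. At a finite place, of good or bad reduction, the relevant classes are those whose denominators stay bounded along the tower of the periodicity operator. We prove that they form Fontaine's module $\Dcr$.
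\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The local factors of a smooth projective variety over a number field $K$ were defined by Serre \cite{Serre}. Deninger showed that each of them is the inverse of a regularized determinant, on an infinite dimensional space built by linear algebra from Betti or \'etale cohomology \cite{Den1,Den2}. Connes and Consani then discovered that at an archimedean place such a space is supplied by cyclic homology, and the operator by the $\lambda$-operations \cite[Theorem 1.1]{CC}. In their introduction they proposed to extend this result to the whole ring of ad\`eles. Hesselholt \cite{He} obtained an analogous formula for smooth proper schemes over a finite field, hence for the places of good reduction, by means of topological periodic cyclic homology. The question of a global formula is raised again in \cite[\S5.2]{Connes}. As far as we know, neither the places of bad reduction nor singular or non-proper varieties have been treated in cyclic terms.

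Here we remove all three restrictions of \cite[Theorem 1.1]{CC}: the variety need not be smooth, it need not be projective, and the place need not be archimedean. A \emph{variety} is any separated scheme of finite type over a field. Let $X$ be a variety over $K$, let $\nu$ be a place of $K$, and put $X_\nu=X\otimes_KK_\nu$. If $\nu\mid\infty$ we set $K_\nu^0=\R\subset\C$. If $\nu\mid p$, we let $q=p^f$ be the order of the residue field and $K_\nu^0\subset K_\nu$ the maximal unramified extension of $\Q_p$, and we fix an embedding $K_\nu^0\subset\C$.

The local factors $L_\nu(H^w_c(X),s)$ are those of Fontaine and Perrin-Riou \cite{FPR}. For $\nu\mid\infty$ they are recalled in \eqref{gamma}. For $\nu\mid p$ they are
\begin{equation}\label{euler}
L_\nu(H_c^w(X),s)=\det\bigl(1-q^{-s}\varphi^f\mid \Dcr(V^w)\otimes_{K_\nu^0}\C\bigr)^{-1},\qquad V^w=H^w_{\et,c}(X_{\overline K_\nu},\Q_p).
\end{equation}

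Let $HC^h_*$ and $HP^h_*$ be cyclic and periodic cyclic homology with compact supports, extended from smooth proper varieties by descent (\S\ref{descent}). We define at each place a graded $K_\nu^0$-subspace
\[
\cH_*(X_\nu)\subset HP^h_*(X_\nu/K_\nu),
\]
stable under the generator $\Theta_0$ of the $\lambda$-operations. At a finite place it carries a Frobenius $\phi$. On its complexification $\cH_*(X_\nu)_\C=\cH_*(X_\nu)\otimes_{K^0_\nu}\C$ we put
\begin{equation}\label{theta}
\Theta=\Theta_0\quad(\nu\mid\infty),\qquad\qquad
\Theta=\frac{\log\phi^f-2\pi i\,\Theta_0}{\log q}\quad(\nu\mid p),
\end{equation}
with the principal branch of the logarithm. We write $\cH^{[w]}(X_\nu)$ for the sum over $n\in\Z$ of the subspaces of $\cH_n(X_\nu)_\C$ on which $2\Theta_0-n=w$.

\begin{thm}\label{MT}
Let $X$ be any variety of dimension $d$ over $K$ and let $\nu$ be any place of $K$. Then for every $w$
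\begin{equation}\label{main}
L_\nu(H^w_c(X),s)^{-1}=\detr\Bigl(\tfrac1{2\pi}(s-\Theta)\Bigm|\cH^{[w]}(X_\nu)\Bigr),\qquad s\in\C,
\end{equation}
and therefore
\begin{equation}\label{alt}
\prod_{0\le w\le 2d}L_\nu(H^w_c(X),s)^{(-1)^{w+1}}=
\frac{\detr\bigl(\frac1{2\pi}(s-\Theta)\mid\cH_{\rm even}(X_\nu)_\C\bigr)}
{\detr\bigl(\frac1{2\pi}(s-\Theta)\mid\cH_{\rm odd}(X_\nu)_\C\bigr)}.
\end{equation}
If $X$ is smooth and projective and $\nu\mid\infty$, then $\cH_n(X_\nu)=0$ for $n>0$, and there are canonical isomorphisms $\cH_{-n}(X_\nu)\cong\har_n(X_\nu)$, $n\ge0$, which turn \eqref{alt} into the formula of Connes and Consani.
\end{thm}

We now describe the spaces $\cH_*(X_\nu)$. A periodic class of degree $n$ is a sequence
\[
x=(x_r)_{r\in\Z},\qquad x_r\in HC^h_{n+2r},\qquad Sx_{r+1}=x_r,
\]
where $S$ is the periodicity operator. At an archimedean place, $x$ belongs to $\cH_n$ if it is real and $x_{-1}=0$. At a place above $p$, it belongs to $\cH_n$ if it is \emph{bounded}: one power of $p$ makes all the $x_r$ integral. Integrality is tested in the cyclic homology \emph{over $\Z_p$} of models, locally for proper coverings (Definition \ref{bounded}). A bounded class has a reduction $x\bmod p$, which lies in the periodic cyclic homology over $\Z_p$ of the special fibres of these models. The absolute Frobenius $\Fr$ acts there by functoriality. The main step of the paper is the next theorem.

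\begin{thm}\label{MT2}
Let $p$ be any prime, let $\nu\mid p$, and let $X_\nu$ be any variety over $K_\nu$.

$(i)$ The de Rham period map restricts to an isomorphism
\[
\cH_n(X_\nu)\cong\bigoplus_{j\in\Z}\Dcr(V^{2j-n}),
\]
and $\Theta_0$ acts by $j$ on the summand of index $j$.

$(ii)$ For each bounded class $x$ there is a unique bounded class $\phi(x)$ such that
\[
\phi(x)\bmod p=\Fr(x\bmod p).
\]
The operator $\phi$ corresponds under $(i)$ to the crystalline Frobenius $\varphi$.
\end{thm}

The local formulas can be assembled on the adelic space $\cH^{[w]}(X_{\mathbb A})=\bigoplus_\nu\cH^{[w]}(X_\nu)$.

\begin{cor}\label{global}
For $\Re s$ large, the spectral zeta function of $\frac1{2\pi}(s-\Theta)$ on $\cH^{[w]}(X_{\mathbb A})$, summed place by place, converges and continues analytically to the origin, and
\[
\prod_{\nu}L_\nu(H^w_c(X),s)^{-1}=\detr\Bigl(\tfrac1{2\pi}(s-\Theta)\Bigm|\cH^{[w]}(X_{\mathbb A})\Bigr).
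\]
\end{cor}

Some comments on the scope and the sources of these results are in order.

$1)$ The definitions of the bounded classes and of $\phi$ use only the $(b,B)$-bicomplex, descent and $p$-adic completion. No topological Hochschild homology, logarithmic structure or period ring enters them.

$2)$ For smooth projective $X$, the factors in Theorem \ref{MT} are Serre's at the archimedean places and, by \cite{KM,Tsuji}, at the places of good reduction. At a bad place, \eqref{euler} is conjectured to equal Serre's $\ell$-adic factor, and in particular not to depend on the embedding of $K_\nu^0$. We do not prove this conjecture. Also, Corollary \ref{global} concerns only a half-plane where the Euler product converges.

$3)$ The use of descent to produce $p$-adic periods is due to Beilinson \cite{Be}, and Proposition \ref{poincare} is a cyclic, non-logarithmic form of his Poincar\'e lemma. The idea of letting periodicity account for the vertical progressions of poles, as in \eqref{theta}, is Hesselholt's. Links between $p$-adic periodic cyclic homology and the reduction modulo $p$ appear in \cite{PV,AMMN}. At infinity, the linear algebra of mixed Hodge structures that we need is that of \cite{FPR,Den3}.

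$4)$ The closest precedent of Theorem \ref{MT2}\,$(i)$ is the work of Colmez \cite{Colmez}, who reads the ramification of a de Rham representation in the radius of convergence of its periods. For $p=2$, our condition of boundedness cannot be decided from a radius of convergence, and Frobenius does not extend by continuity to the ring of bounded periods (Remark \ref{two}). The proofs below treat all primes alike.

Section \ref{secdescent} fixes the cyclic theories. Section \ref{secarch} deals with the archimedean places and the comparison with \cite{CC}. Section \ref{secfinite} introduces the bounded classes and proves Theorem \ref{MT2}. Section \ref{secproof} computes the determinants. The statement on period rings on which Theorem \ref{MT2} rests is proved in the Appendix.

\section{Cyclic homology and proper descent}\label{secdescent}

This section recalls how cyclic homology is related to de Rham cohomology, first over $\Z_p$ and then for singular varieties in characteristic zero. Complexes, and presheaves of complexes, are taken in the derived $\infty$-category, and their tensor products are derived. We write $M/p$ for the cone of $p$ on $M$, and $M^\wedge=\holim M/p^m$. Our shift satisfies $H_n(M[1])=H_{n-1}(M)$, and $H_n=H^{-n}$.

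\subsection{The $\lambda$-filtration}

Let $k$ be $\Z_p$ or a field of characteristic zero. For a commutative $k$-algebra $R$, let $C(R)$ be the normalized Hochschild complex and let $CC(R/k)=\bigoplus_{i\ge0}C(R)[2i]$ be the total complex of the $(b,B)$-bicomplex. If $R$ is not flat over $k$, it is first replaced by a simplicial polynomial resolution. For a scheme one takes Zariski hypercohomology \cite{Weibel}.

The $\lambda$-operations $\Lambda_m$ on $C(R)$ commute with $b$ and satisfy $\Lambda_mB=mB\Lambda_m$ \cite[\S\S4.5--4.6]{Loday}. They define endomorphisms $\Lambda(m)$ of $CC$, equal to $m^i\Lambda_m$ on the $i$-th column. We denote by $L\Omega_{R/k}$ the derived de Rham complex and by $F$ its Hodge filtration. The graded pieces of $F$ are the shifted derived exterior powers $\wedge^i\LL_{R/k}[-i]$ of the cotangent complex \cite{Illusie}. The following is well known (cf.\ \cite{Antieau}).

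\begin{lem}\label{hkr}
The complex $CC(R/k)$ has a natural decreasing filtration $(\Fil^j)_{j\ge0}$ with
\[
\gr^jCC(R/k)\simeq (L\Omega_{R/k}/F^{j+1})[2j],
\]
such that $\Fil^j$ has no homology in degrees $<j$. The operator $S$ induces the natural projections on the graded pieces, and $\Lambda(m)$ acts on $\gr^j$ by $m^j$.
\end{lem}

\begin{proof}
It suffices to give a functorial construction for polynomial algebras. Put $\Fil^j=\bigoplus_{i\geq 0}(\tau_{\ge j-i}C(R))[2i]$. This is a subcomplex because $B$ maps $\tau_{\ge a}$ to $\tau_{\ge a+1}$. All the assertions follow from the identification $H_a(C(R))=\Omega^a_{R/k}$, under which $B=d$ and $\Lambda_m=m^a$.
\end{proof}

In characteristic zero the $\lambda$-decomposition splits this filtration, and $\Theta_0$ is the operator equal to $j$ on the summand of index $j$.

\subsection{Descent and compact supports}\label{descent}

Let $k$ be a field of characteristic zero. Let $\cP_k$ be the site of proper $k$-schemes, in which the coverings are the finite jointly surjective families. For a presheaf of complexes $E$ on $\cP_k$ we denote by $E\to E^h$ its hypersheafification. The functor $E\mapsto E^h$ is exact. It is characterized by two properties: $E^h$ satisfies descent for hypercoverings, and $E\to E^h$ is an isomorphism on homology sheaves. We put
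\[
HC^h_n(Y/k)=H_n\bigl(CC(-/k)^h(Y)\bigr),\qquad HP^h_n(Y/k)=\varprojlim_S HC^h_{n+2r}(Y/k).
\]
This is a variant of the cdh-fibrant cyclic homology of \cite{CHSW}.

If $Y$ is not proper, we choose a compactification $Y\subset Y'$ with complement $Z$, and define $E^h(Y)$ to be the homotopy fibre of $E^h(Y')\to E^h(Z)$. Thus \emph{all our theories have compact supports}. Any two compactifications are dominated by a third. Propositions \ref{derham} and \ref{poincare} therefore show that, for the presheaves we use, the result does not depend on $Y'$.

\begin{prop}\label{derham}
For every variety $Y$ over $k$ one has
\[
HC^h_n(Y/k)=\bigoplus_{j}H^{2j-n}_{\dR,c}(Y)/F^{j+1},\qquad
HP^h_n(Y/k)=\bigoplus_{j}H^{2j-n}_{\dR,c}(Y),
\]
where $F$ is Deligne's Hodge filtration, $\Theta_0=j$ on the summand of index $j$, and $S$ is the natural projection. If $Y$ is smooth and proper, these are the usual cyclic and periodic cyclic homology groups.
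\end{prop}

\begin{proof}
For proper $Y$, let $R\Gamma_\dR(Y)$ be the filtered de Rham complex of a smooth proper hypercovering. By \cite{Deligne} (see also \cite{HJ}), it satisfies descent as a filtered complex, its filtration is strict, and its cohomology lies in degrees $[0,2\dim Y]$. Lemma \ref{hkr} gives a natural map
\[
CC(Y/k)\longrightarrow\bigoplus_{j\ge0}\bigl(R\Gamma_\dR(Y)/F^{j+1}\bigr)[2j].
\]
The homology of the target involves finitely many $j$ in each degree. So the sum is also a product, and satisfies descent. The map is a quasi-isomorphism for smooth $Y$, and every $Y$ is covered by smooth schemes. Hence the target is $CC^h(Y)$. For non-proper $Y$ one passes to the fibre, whose filtration is again strict by \cite{Deligne}.
\end{proof}

\section{The archimedean places}\label{secarch}

Throughout this section $\nu\mid\infty$. Connes and Consani take the cokernel of the map from real periodic cyclic homology to cyclic homology. We take its kernel, which behaves well for mixed Hodge structures, and we check that nothing changes in the pure case.

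\subsection{The local factors}

Let $H=H^w_c(X_\nu(\C),\R)$, and let $\gamma^m=H\cap F^mH_\C$. If $\nu$ is real, complex conjugation on $X_\nu(\C)$ induces an involution $F_\infty$ of $H$. Its antilinear extension $\bar F_\infty$ to $H_\C$ has $H^w_{\dR,c}(X_\nu)$ as its fixed space. Thus $\bar F_\infty$ preserves $F$, and $F_\infty$ preserves $\gamma$. Let $n_m=\dim\gamma^m/\gamma^{m+1}$, and let $n_m^\pm$ be the dimension of the part of $\gamma^m/\gamma^{m+1}$ on which $F_\infty=\pm(-1)^m$. Then \cite{FPR,Den3}
\begin{equation}\label{gamma}
L_\nu(H^w_c(X),s)=
\begin{cases}
\prod_m\Gamma_\C(s-m)^{n_m}&\text{if $\nu$ is complex},\\[2pt]
\prod_m\Gamma_\R(s-m)^{n_m^+}\,\Gamma_\R(s-m+1)^{n_m^-}&\text{if $\nu$ is real}.
\end{cases}
\end{equation}
We use Deninger's normalization $\Gamma_\C(s)=(2\pi)^{-s}\Gamma(s)$ and $\Gamma_\R(s)=2^{-1/2}\pi^{-s/2}\Gamma(s/2)$.

\subsection{The space $\cH_*(X_\nu)$}

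Put $\R(j)=(2\pi i)^j\R$. We call a class in $HP^h_n(X_\nu/K_\nu)$ \emph{real} if, after extension of scalars to $\C$, it lies in
\[
\bigoplus_jH^{2j-n}_c(X_\nu(\C),\R(j)).
\]
For smooth projective $X$ this subspace is the image under $(2\pi i)^{\Theta_0}$ of the periodic cyclic homology of the Fr\'echet algebra $C^\infty(X_\nu(\C),\R)$, by \cite[\S4]{CC}. In general it is obtained from that case by descent.

\begin{defn}
For $\nu\mid\infty$, the space $\cH_n(X_\nu)$ consists of the real classes in $HP^h_n(X_\nu/K_\nu)$ whose image in $HC^h_{n-2}(X_\nu/K_\nu)$ is zero.
\end{defn}

By Proposition \ref{derham}, this space is the sum of its $\Theta_0$-eigenspaces. For $w=2j-n$ they are
\begin{equation}\label{eigen}
\cH_n(X_\nu)^{\Theta_0=j}=
\begin{cases}
(2\pi i)^j\,\gamma^j&\text{if $\nu$ is complex},\\
(2\pi i)^j\,(\gamma^j)^{F_\infty=(-1)^j}&\text{if $\nu$ is real}.
\end{cases}
\end{equation}
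The weights of $H^w_c$ are at most $w$, so $\gamma^j=0$ for $2j>w$. Hence $\cH_n(X_\nu)=0$ for $n>0$.

\subsection{Comparison with archimedean cyclic homology}

\begin{prop}\label{compare}
Let $X$ be smooth and projective and let $n\ge0$. There is a canonical isomorphism $\cH_{-n}(X_\nu)\cong\har_n(X_\nu)$ which carries $\Theta_0$ to the operator $\Theta_0-n$ of \cite{CC}.
\end{prop}

\begin{proof}
Fix $j$ and put $w=2j-n$ and $m=j-n$. By \cite[\S5]{CC}, the part of $\har_n(X_\nu)$ on which $\Theta_0=j$ is
\begin{equation}\label{cc}
H_\C\big/\bigl(F^{j+1}+(2\pi i)^{j+1}H\bigr)
\end{equation}
if $\nu$ is complex, and is the $\bar F_\infty$-fixed part of \eqref{cc} if $\nu$ is real. Put $U=F^m\cap\overline{F^m}$, which is the sum of the $H^{a,w-a}$ for $m\le a\le j$. Then $H_\C=F^{j+1}\oplus U\oplus\overline{F^{j+1}}$, and the denominator of \eqref{cc} is
\[
F^{j+1}\oplus\bigl(U\cap(2\pi i)^{j+1}H\bigr)\oplus\overline{F^{j+1}}.
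\]
So \eqref{cc} is identified with $U\cap(2\pi i)^jH=(2\pi i)^j\gamma^m$.

Let $J$ be the Weil operator, equal to $i^{a-b}$ on $H^{a,b}$. It preserves $H$ and $U$. Hence $(2\pi i)^nJ$ maps $(2\pi i)^m\gamma^m$ isomorphically onto $(2\pi i)^j\gamma^m$. It acts on each $H^{a,b}$ by a real scalar, because $a-b\equiv n\pmod 2$. It therefore commutes with $\bar F_\infty$, which is antilinear and preserves each $H^{a,b}$. By \eqref{eigen} we obtain an isomorphism $\cH_{-n}(X_\nu)^{\Theta_0=j-n}\cong\har_n(X_\nu)^{\Theta_0=j}$ at both kinds of places.
\end{proof}

\begin{rem}
Some change to the definition in \cite{CC} is unavoidable. For the affine line, $HC_0$ is infinite dimensional, so the eigenvalue $0$ would have infinite multiplicity. For $\Spec\C[\epsilon]/(\epsilon^2)$, the group $HC_{2j}$ has complex dimension $2$ and weight $j$, so one would obtain $\Gamma_\C(s)^3$ in place of $\Gamma_\C(s)$.
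\end{rem}

\section{The finite places and the bounded classes}\label{secfinite}

In this section $\nu\mid p$. We regard $K_\nu$ as a subfield of $\Qb$, write $\Zb$ for the ring of integers of $\Qb$, and put $\overline X=X_\nu\otimes_{K_\nu}\Qb$. We define the bounded classes, compute the integral theory for a point and then for any variety, and deduce Theorem \ref{MT2}.

\subsection{Bounded classes}

A \emph{model} is a proper flat $\Zb$-scheme $\cY$. We write $\cY_1=\cY\otimes_{\Z_p}\F_p$. Every proper $\Qb$-scheme $Y$ is the generic fibre of a model, by Nagata's compactification theorem. Taking closures of graphs shows that the models of $Y$ form a cofiltered system, and that every morphism extends to suitable models. We thus have two presheaves on $\cP_{\Qb}$,
\[
\cC(Y)=\varinjlim_{\cY}CC(\cY/\Z_p),\qquad \cC_1(Y)=\varinjlim_{\cY}CC(\cY_1/\Z_p).
\]
Restriction to the two fibres gives maps $\cC\to CC(-/\Qb)$ and $\red:\cC\to\cC_1$. The absolute Frobenius of $\cY_1$ is a morphism of $\Z_p$-schemes, so it induces an endomorphism $\Fr$ of $\cC_1$.

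\begin{defn}\label{bounded}
A class in $HC^h_n(X_\nu/K_\nu)$ is \emph{integral} if its image in $HC^h_n(\overline X/\Qb)$ comes from $H_n(\cC^h(\overline X))$. A class $x=(x_r)$ in $HP^h_n(X_\nu/K_\nu)$ is \emph{bounded} if there is an integer $c$ such that $p^cx_r$ is integral for all $r$. The group of bounded classes is denoted by $\cH_n(X_\nu)$.
\end{defn}

\subsection{The cyclic homology of a point}

We use Fontaine's rings $\Ainf\subset\Acr\subset\Bdr^+$ and the map $\theta:\Ainf\to\cO_{\C_p}$ \cite{Fontaine}. Let $\xi$ be a generator of $\ker\theta$. Put
\[
A_r=\sum_{i<r}\Ainf\,\frac{\xi^i}{i!}\ \subset\ \Bdr^+/F^r,\qquad\qquad \hA=\varprojlim A_r\ \subset\ \Bdr^+.
\]
The ring $A_r$ is the image of $\Acr$. It is $p$-torsion free and $p$-adically complete. There is a Galois equivariant ring isomorphism
\[
(L\Omega_{\Zb/\Z_p}/F^r)^\wedge\simeq A_r;
\]
see \cite[1.4, 1.5]{Be} and \cite[\S9]{Bh1}. We also need the rings
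\[
A'_r=L\Omega_{(\Zb/p)/\Z_p}/F^r,\qquad W'_r=L\Omega_{\overline\F_p/\Z_p}/F^r,
\]
and their limits $A'$ and $W'$ over $r$.

\begin{lem}\label{point}
The complexes $A'_r$ and $W'_r$ are concentrated in degree $0$. They are nilpotent thickenings of $\Zb/p$ and of $\overline\F_p$, and their transition maps are surjective. The natural maps $\red:\hA\to A'$ and $W(\overline\F_p)\to W'$ are injective.
\end{lem}

\begin{proof}
Let $R$ be $\Zb$ or $\Z_p^{\rm nr}$, and put $R_r=(L\Omega_{R/\Z_p}/F^r)^\wedge$. For $r\geq1$ this is $A_r$ or $W(\overline\F_p)$. For the map $\Z_p[x]\to\Z_p$, $x\mapsto0$, the complex $L\Omega_{\Z_p/\Z_p[x]}/F^r$ is the truncated divided power algebra $\bigoplus_{i<r}\Z_p\,x^{[i]}$ \cite[VIII.2.2]{Illusie}. Apply the K\"unneth formula and base change along $x\mapsto p$. This identifies $L\Omega_{(R/p)/\Z_p}/F^r$, which is killed by a power of $p$, with the cone of $x-p$ on
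\[
D_r=\bigoplus_{i<r}R_{r-i}\,x^{[i]}.
\]
As $x$ is nilpotent and $D_r$ has no $p$-torsion, this cone is the ring $D_r/(x-p)$. All assertions but the last follow.

Put $\widehat R=\varprojlim R_r$. The system $(D_r)$ has surjective transition maps, so the limit of the rings $D_r/(x-p)$ is $\bigl(\prod_{i\ge0}\widehat R\,x^{[i]}\bigr)/(x-p)$. Suppose that $y\in\widehat R$ maps to zero there, say $y=(p-x)\sum g_ix^{[i]}$. Then $pg_0=y$ and $pg_i=ig_{i-1}$, so that
\[
i!\,y=p^{i+1}g_i\qquad(i\ge0).
\]
The integers $i+1-v_p(i!)$ are unbounded; for $p=2$, take $i=2^m-1$. Since $\widehat R$ is torsion free and $p$-adically separated, $y=0$.
\end{proof}

A complex of $\Z_p$-modules whose homology lies in even degrees is, canonically in the derived category, the sum of its homology groups. A map between two such complexes is determined up to homotopy by its effect on homology. Lemma \ref{hkr} therefore gives
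\begin{equation}\label{ccpoint}
CC(\Zb/\Z_p)^\wedge\simeq\bigoplus_{j\ge0}A_{j+1}[2j],\qquad
CC\bigl((\Zb/p)/\Z_p\bigr)\simeq\bigoplus_{j\ge0}A'_{j+1}[2j].
\end{equation}
Here $S$ acts by the projections, $\Lambda(m)$ by $m^j$, and $\red$ and $\Fr$ by the ring homomorphisms given by functoriality. The next lemma compares $\Fr$ with the Frobenius $\varphi$ of $\Acr$.

\begin{lem}\label{frob}
For every $y\in\varphi(\Acr)$ one has $\Fr(\red y)=\red(\varphi y)$ in $A'[1/p]$.
\end{lem}

\begin{proof}
Fix $r$, and consider the ring homomorphisms $\alpha=\Fr\circ\red$ and $\beta=\red\circ\varphi$ from $\Acr$ to $A'_r$. We show that $p(\alpha-\beta)$ vanishes on $\varphi(\Acr)$. This is enough, because the factor $p$ does not depend on $r$.

On $\Ainf$, both maps reduce to $a\mapsto\theta(a)^p\in\Zb/p$. A homomorphism from $\Ainf$ to a nilpotent thickening of $\Zb/p$ is determined by its reduction, since each Teichm\"uller element is the $p^m$-th power of another one for every $m$. So $\alpha=\beta$ on $\Ainf$.

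Let $u=[p^\flat]$, where $p^\flat$ is a compatible system of $p$-power roots of $p$, and let $\omega=u^p/p\in\Acr$. The element $\delta=\alpha(\omega)-\beta(\omega)$ satisfies $p\delta=0$. On $\Ainf[\omega]$ the two maps agree modulo $\delta$, so $p(\alpha-\beta)$ vanishes there.

Since $u-p$ generates $\ker\theta$, the ring $\Acr$ is generated modulo any $p^m$, as an $\Ainf$-module, by the elements $u^i/i!$. Moreover $\varphi(u^i/i!)=(p^i/i!)\,\omega^i$ and $p^i/i!\in\Z_p$. Hence $\varphi(\Acr)\subset\Ainf[\omega]+p^m\Acr$. It remains to choose $m$ with $p^mA'_r=0$.
\end{proof}

\subsection{The Poincar\'e lemma for cyclic homology}

For a variety $Y$ over $\Qb$ let $P(Y)=R\Gamma_{\et,c}(Y,\Z_p)$. This is a perfect complex of $\Z_p$-modules. We shall use the following theorem of Bhatt and Lurie \cite[Theorem 3.12]{Bh3}, which refines results of \cite{Bh2,Be}:
\begin{quote}
$(*)$ If $Z\to\Spec R$ is a proper morphism of $p$-torsion free noetherian schemes, there is a finite surjective map $Z'\to Z$ such that $R\Gamma(Z,\cO/p)\to R\Gamma(Z',\cO/p)$ factors through $H^0(Z',\cO)/p$.
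\end{quote}

\begin{prop}\label{poincare}
For every variety $Y$ over $\Qb$ there are natural quasi-isomorphisms
\begin{gather*}
\cC^h(Y)^\wedge\simeq P(Y)\otimes\bigoplus_{j\geq0}A_{j+1}[2j],\qquad
\cC_1^h(Y)\simeq P(Y)\otimes\bigoplus_{j\geq0}A'_{j+1}[2j],\\
\cC^h(Y)[1/p]\simeq CC(-/\Qb)^h(Y).
\end{gather*}
In the first two, $S$, $\Lambda(m)$, $\red$ and $\Fr$ act through the second factor.
\end{prop}

\begin{proof}
By passing to fibres we may assume that $Y$ is proper.

\emph{Step 1: constant presheaves.} Let $M$ be a complex of $\Z_p$-modules with torsion homology, viewed as a constant presheaf. We claim that $M^h(Y)=P(Y)\otimes M$. Since $M\simeq\bigoplus H_i(M)[i]$ and $P(Y)$ is perfect,
\[
P(Y)\otimes M\simeq\prod_iR\Gamma_\et(Y,H_i(M))[i].
\]
This satisfies descent for proper hypercoverings \cite[\S5.3]{Deligne}. A normal integral scheme with algebraically closed function field is irreducible and has strictly henselian local rings, so it has no higher \'etale cohomology with constant coefficients. Hence classes of positive degree die on finite coverings, and $M\to P\otimes M$ is an isomorphism on homology sheaves. The claim follows.

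\emph{Step 2: differential forms modulo $p$.} Call a contravariant functor $E$ from models to complexes \emph{locally constant} if it has the following property: every homology class of the cone of $E(\Spec\Zb)\to E(\cY)$ dies on some finite, jointly surjective family of finite maps $\cY^{(a)}\to\cY$ of models. This property is stable under shifts, extensions and filtered colimits. We claim that
\[
E_i(\cY)=R\Gamma(\cY,\wedge^i\LL_{\cY/\Zb})/p
\]
is locally constant for every $i\ge0$.

We may assume that $\cY$ is integral. Let $\cY^+$ be its normalization in an algebraic closure of its function field. It is a cofiltered limit of models which are finite over $\cY$, and $E_i$ turns this limit into a colimit. So it suffices to prove that $E_0(\cY^+)=\Zb/p$, and that $E_i(\cY^+)=0$ for $i>0$.

The model $\cY$ is flat and of finite type over a valuation ring, hence finitely presented. It thus descends to the ring of integers of a finite extension of $\Q_p$, and $\cY^+$ is also the limit of the finite integral coverings of the descended scheme. Applying $(*)$ to these coverings gives $E_0(\cY^+)=H^0(\cY^+,\cO)/p=\Zb/p$.

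Now let $\Spec R$ be an affine open subscheme of $\cY^+$. The ring $R$ is normal and all its elements are $p$-th powers, so Frobenius induces a bijection $R/p^{1/p}\to R/p$. In other words, the relative Frobenius of the flat $\Zb/p$-algebra $R/p$ is an isomorphism. Its cotangent complex therefore vanishes \cite[Lemma 6.5.13]{GR}. This gives $E_i(\cY^+)=0$ for $i>0$.

\emph{Step 3: cyclic homology.} One has $\LL_{\Zb/\Z_p}/p\simeq(\Zb/p)[1]$ by \cite[1.3]{Be}, and $\LL_{\F_p/\Z_p}\simeq\F_p[1]$. By the transitivity triangle, the functors
\[
R\Gamma(\cY,\wedge^i\LL_{\cY/\Z_p})/p\qquad\text{and}\qquad R\Gamma(\cY_1,\wedge^i\LL_{\cY_1/\Z_p})
\]
are finite iterated extensions of shifts of $E_0,\dots,E_i$. They are thus locally constant. By Lemma \ref{hkr}, so are the quotients of $CC(\cY/\Z_p)/p$ and of $CC(\cY_1/\Z_p)$ by $\Fil^j$.

On $\cY$, the complex $\Fil^j$ has no homology in degrees $<j-\dim\cY$, and finite maps do not increase the dimension. Taking $j$ large, we see that $CC(\cY/\Z_p)/p$ and $CC(\cY_1/\Z_p)$ are locally constant. The same then holds for $CC(\cY/\Z_p)/p^m$ and for $CC(\cY/\Z_p)\otimes\Q_p/\Z_p$.

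By Step 1 we get
\[
\cC^h(Y)/p^m\simeq P(Y)\otimes CC(\Zb/\Z_p)/p^m,\qquad
\cC_1^h(Y)\simeq P(Y)\otimes CC\bigl((\Zb/p)/\Z_p\bigr).
\]
As $P(Y)$ is perfect, we can pass to the limit over $m$ and apply \eqref{ccpoint}. This proves the first two formulas. The compatibilities hold because the maps from the constant presheaves commute with $S$, $\Lambda(m)$, $\red$ and $\Fr$.

Finally, $\cC[1/p]=CC(-/\Q_p)\simeq CC(-/\Qb)$, since $\LL_{\Qb/\Q_p}=0$. The cone of $\cC^h(Y)\to CC(-/\Qb)^h(Y)$ is therefore $P(Y)\otimes CC(\Zb/\Z_p)\otimes\Q_p/\Z_p$. Its homology is torsion, which gives the third formula.
\end{proof}

\subsection{The period map}

Let $T^w\subset V^w$ be the image of $H^w_{\et,c}(\overline X,\Z_p)$. Invert $p$ in the completion map $\cC^h(\overline X)\to\cC^h(\overline X)^\wedge$. By Propositions \ref{derham} and \ref{poincare}, we obtain a map
\[
\rho:\ HC^h_n(\overline X/\Qb)=\bigoplus_jH^{2j-n}_{\dR,c}(\overline X)/F^{j+1}\longrightarrow\bigoplus_jV^{2j-n}\otimes\Bdr^+/F^{j+1}.
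\]

We compare it with the period map of \cite[\S3]{Be}, taken with ground field $\Q_p$. Beilinson sheafifies, for the h-topology on $\Qb$-varieties, the logarithmic derived de Rham complex of models modulo $F^r$. Call the resulting sheaf $\mathcal A_r$. He shows that $\mathcal A_r(Y)[1/p]\simeq R\Gamma_\dR(Y)/F^r$, and that the inclusion of constants gives $\mathcal A_r(Y)^\wedge\simeq R\Gamma_\et(Y,\Z_p)\otimes A_r$. The completion maps then define, in the limit over $r$, a natural map
\[
\rho_\dR:R\Gamma_\dR(Y)\longrightarrow R\Gamma_\et(Y,\Z_p)\otimes\Bdr^+.
\]
His theorem states that $\rho_\dR$ is Galois equivariant and that its $\Bdr$-linear extension is a filtered quasi-isomorphism. The same holds with compact supports, by passage to fibres. In particular $V^w$ is a de Rham representation of $\Gal(\Qb/K_\nu)$, and
\begin{equation}\label{cdr}
\rho_\dR:H^w_{\dR,c}(X_\nu)\xrightarrow{\ \sim\ }\Ddr(V^w)\ \subset\ V^w\otimes\Bdr^+.
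\end{equation}

\begin{lem}\label{period}
$(i)$ The map $\rho$ is the direct sum over $j$ of the maps $\rho_\dR$ modulo $F^{j+1}$.

$(ii)$ A class $y\in HC^h_n(X_\nu/K_\nu)$ is integral if and only if $\rho(y)\in\bigoplus_jT^{2j-n}\otimes A_{j+1}$.
\end{lem}

\begin{proof}
$(i)$ The map $\rho$ commutes with $\Lambda(2)$, which acts by $2^j$ on the summand of index $j$ on both sides. So $\rho$ is diagonal. The proof of Proposition \ref{poincare} applies equally to $\Fil^j\cC$ and to $\gr^j\cC$. The block of index $j$ of $\rho$ is therefore the completion map of $(\gr^j\cC)^h$, with $p$ inverted.

Now $\gr^j\cC[-2j]$ is the presheaf $Y\mapsto\varinjlim R\Gamma(\cY,L\Omega_{\cY/\Z_p}/F^{j+1})$. It maps to its logarithmic version, and hence to $\mathcal A_{j+1}$. Our coverings are h-coverings, so this map extends to $(\gr^j\cC)^h[-2j]$. It is the identity on constants, and after inverting $p$ it is the identity of $R\Gamma_\dR/F^{j+1}$. The two completion maps thus coincide.

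$(ii)$ Any complex $M$ of $\Z_p$-modules is the homotopy fibre product of $M[1/p]$ and $M^\wedge$ over $M^\wedge[1/p]$. So a class in $H_n(M[1/p])$ comes from $H_n(M)$ if and only if its image in $H_n(M^\wedge[1/p])$ comes from $H_n(M^\wedge)$. Take $M=\cC^h(\overline X)$. As the $A_{j+1}$ are flat over $\Z_p$, one has $H_n(M^\wedge)=\bigoplus_jH^{2j-n}_{\et,c}(\overline X,\Z_p)\otimes A_{j+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{MT2}}

$(i)$ Let $x\in HP^h_n(X_\nu/K_\nu)$ have components $x^{(j)}\in H^{2j-n}_{\dR,c}(X_\nu)$. Then $x_r$ has components $x^{(j)}\bmod F^{j+r+1}$. By Lemma \ref{period}, the classes $p^cx_r$ are integral for all $r$ if and only if
\[
p^c\rho_\dR(x^{(j)})\ \in\ \varprojlim_rT^{2j-n}\otimes A_{j+r+1}=T^{2j-n}\otimes\hA
\]
for all $j$. Only finitely many $j$ occur. Hence \eqref{cdr} identifies $\cH_n(X_\nu)$ with
\begin{equation}\label{inter}
\bigoplus_j\ \Ddr(V^{2j-n})\cap\bigl(V^{2j-n}\otimes_{\Z_p}\hA\bigr).
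\end{equation}
By Proposition \ref{key} in the Appendix, the summand of index $j$ equals $\Dcr(V^{2j-n})$.

$(ii)$ We first define the reduction modulo $p$. Consider the periodic theories
\[
\widehat{HP}_n=H_n\Bigl(\holim_S\cC^h(\overline X)^\wedge[-2r]\Bigr)[1/p],\qquad
HP'_n=H_n\Bigl(\holim_S\cC_1^h(\overline X)[-2r]\Bigr)[1/p].
\]
The complex $P(\overline X)$ is perfect and the systems $(A_r)$ and $(A'_r)$ have surjective transition maps. So Proposition \ref{poincare} gives
\[
\widehat{HP}_n=\bigoplus_jV^{2j-n}\otimes_{\Z_p}\hA,\qquad HP'_n=\bigoplus_jV^{2j-n}\otimes_{\Z_p}A',
\]
with $\red$ and $\Fr$ acting through the second factors. If $x$ is bounded, the sequence $(\rho(x_r))$ comes from a unique element $\hat x$ of $\widehat{HP}_n$, by \eqref{inter}. We set
\[
x\bmod p=\red(\hat x)\in HP'_n.
\]
The map $x\mapsto x\bmod p$ is injective by Lemma \ref{point}, so $\phi(x)$ is unique if it exists.

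By Proposition \ref{key}, the components of $\hat x$ lie in $V^{2j-n}\otimes\varphi(\Acr)$. Lemma \ref{frob} then gives $\Fr(\red\hat x)=\red(\varphi\hat x)$. By $(i)$, we have $\varphi\hat x=\hat y$ for a bounded class $y$. Thus $\phi(x)=y$ exists and corresponds to $\varphi\hat x$.\qed

\begin{rem}
$(i)$ For $X_\nu=\Spec K_\nu$ one has $HP_{2j}=K_\nu$, and the bounded classes form the subfield $K_\nu^0$. It is thus essential to take tensor products over $\Z_p$ rather than over the ring of integers of $K_\nu$.

$(ii)$ Suppose that $K_\nu=K^0_\nu$ and that $X_\nu$ is the generic fibre of a smooth proper scheme over the ring of integers. The Hochschild homology of that scheme over $\Z_p$ vanishes in large degrees. So $S$ is eventually bijective, and every class is bounded. Theorem \ref{MT2} gives back the fact that $V^w$ is crystalline in this case.

$(iii)$ At any place of good reduction, the spectrum of $\Theta$ is the one found by Hesselholt \cite{He} on the topological periodic cyclic homology of the special fibre.
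\end{rem}

\section{Proof of Theorem \ref{MT}}\label{secproof}

We recall the definition of the regularized determinant. Let $\alpha$ run over the eigenvalues of $\Theta$ on $\cH^{[w]}(X_\nu)$, with their algebraic multiplicities. For $\Re s$ and $\Re z$ large, put
\[
\zeta_\nu(s,z)=\sum_\alpha\Bigl(\frac{s-\alpha}{2\pi}\Bigr)^{-z}.
\]
One continues this function to $z=0$ and sets $\detr=\exp(-\partial_z\zeta_\nu(s,0))$. The result is then continued analytically in $s$. It is therefore enough to prove \eqref{main} for $\Re s$ large.

\begin{proof}[Proof of Theorem \ref{MT}]
Let $\nu\mid\infty$. Choose a basis of $H$ adapted to the filtration $\gamma$, made of eigenvectors of $F_\infty$ if $\nu$ is real. Let $e$ be a basis vector in $\gamma^m\smallsetminus\gamma^{m+1}$. By \eqref{eigen}, it contributes to $\cH^{[w]}(X_\nu)$ one eigenvector with eigenvalue $j$ for each $j\le m$, subject to $F_\infty e=(-1)^je$ if $\nu$ is real. These eigenvalues form the progression $m-\Z_{\geq0}$ if $\nu$ is complex. If $\nu$ is real, they form $m-2\Z_{\geq0}$ or $m-1-2\Z_{\geq0}$, according as $e$ is counted by $n_m^+$ or by $n_m^-$.

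At $z=0$, the Hurwitz function $\sum_{k\geq0}(a+k)^{-z}$ has value $\frac12-a$ and derivative $\log(\Gamma(a)/\sqrt{2\pi})$. This gives the regularized products
\[
\prod_{k\ge0}\frac{s+k}{2\pi}=\Gamma_\C(s)^{-1},\qquad\prod_{k\ge0}\frac{s+2k}{2\pi}=\Gamma_\R(s)^{-1}.
\]
Multiplying over the basis, we obtain the inverse of \eqref{gamma}.

Let $\nu\mid p$. By Theorem \ref{MT2}, the space $\cH^{[w]}(X_\nu)$ is the sum of one copy of $\Dcr(V^w)\otimes_{K_\nu^0}\C$ for each $j\in\Z$. On that copy, $\Theta_0=j$ and $\phi^f=\varphi^f$. The eigenvalues of $\Theta$ are thus $(\log\beta-2\pi ij)/\log q$, where $j\in\Z$ and $\beta$ runs over the eigenvalues of $\varphi^f$. For $\Re a>0$ and $\Re z>1$, Poisson summation gives
\[
\sum_{j\in\Z}(a+2\pi ij)^{-z}=\frac1{\Gamma(z)}\sum_{k\ge1}k^{z-1}e^{-ka}.
\]
With $a=s\log q-\log\beta$ we get
\begin{equation}\label{zeta}
\zeta_\nu(s,z)=\frac{(2\pi\log q)^z}{\Gamma(z)}\sum_\beta\sum_{k\ge1}k^{z-1}\beta^kq^{-ks}.
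\end{equation}
This is entire in $z$. Its derivative at $z=0$ is $-\sum_\beta\log(1-\beta q^{-s})$. Hence the determinant is $\prod_\beta(1-\beta q^{-s})$, as in \cite{Den2}. This proves \eqref{main} at all places.

Formula \eqref{alt} follows because $n\equiv w\pmod2$ on $\cH^{[w]}(X_\nu)$. The last assertion of the theorem is Proposition \ref{compare}, together with the vanishing noted after \eqref{eigen}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
At each finite place, the number of eigenvalues $\beta$ is at most the Betti number $\dim V^w$. We claim that $|\beta|\le q^{\sigma}$ for some $\sigma$ independent of $\nu$.

Choose compatible smooth projective hypercoverings of a compactification of $X$ and of its boundary. They provide finitely many smooth projective $K$-varieties $Y_i$ with the following property: for every $p$, the Galois module $V^w$ has a filtration whose graded pieces are subquotients of the cohomology groups of the $Y_i$ in degrees $\le w$. For almost all $\nu$, all the $Y_i$ have good reduction. These graded pieces are then crystalline, and their Frobenius eigenvalues are Weil numbers of weight $\le w$ \cite{Tsuji,KM}. As $\Dcr$ is left exact, $|\beta|\le q^{w/2}$ at these places. Only finitely many places remain, and the claim follows.

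For $\Re s>\sigma+1$, the sum of the series \eqref{zeta} over the finite places therefore converges, locally uniformly in $z\in\C$. It can be differentiated term by term at $z=0$. Adding the finitely many archimedean terms and using \eqref{main} gives the result.
\end{proof}

\section{Appendix: periods with bounded denominators}

The ring $\hA$ is much larger than $\Acr$. We show here that it nevertheless contains no new periods of de Rham representations.

\subsection{Algebraic numbers and logarithms}

We first use the specialization $\Zb\to\overline\F_p$. By functoriality it induces a Galois equivariant ring homomorphism
\[
\kappa:\hA[1/p]\longrightarrow W'[1/p].
\]
The target is not the zero ring, by Lemma \ref{point}.

\begin{lem}\label{special}
$(i)$ One has $\Qb\cap\hA[1/p]\subset\Q_p^{\rm nr}$ inside $\Bdr^+$.

$(ii)$ Let $\varpi\in\Zb$ be a non-unit and let $\varpi^\flat$ be a compatible system of $p$-power roots of $\varpi$. Then $[\varpi^\flat]$ is not invertible in $\hA[1/p]$.
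\end{lem}

\begin{proof}
$(i)$ The intersection is a Galois stable $\Q_p$-subalgebra of $\Qb$, hence a field. So $\kappa$ is injective on it. The inertia group acts trivially on $\overline\F_p$, hence on $W'$, hence on this field.

$(ii)$ For every $m$, the image of $[\varpi^\flat]$ in $W'_r$ is the $p^m$-th power of an element of the nilpotent ideal $\ker(W'_r\to\overline\F_p)$. So $\kappa([\varpi^\flat])=0$.
\end{proof}

Let $L\subset\Qb$ be a finite extension of $\Q_p$, with uniformizer $\varpi$ and maximal unramified subfield $L_0$. Put
\[
u=[\varpi^\flat]\in\Ainf,\qquad \eta=\log(u/\varpi)\in\Bdr^+.
\]

\begin{lem}\label{log}
Let $y\in L[\eta]$. If $ay\in\hA$ for some non-zero $a\in\Ainf$, then $y\in L_0$.
\end{lem}

\begin{proof}
Let $\cO_0$ be the ring of integers of $L_0$ and let $\fS=\cO_0[[u]]\subset\Ainf$. As generator $\xi$ of $\ker\theta$ we take the minimal polynomial of $\varpi$ over $L_0$, evaluated at $u$. The ring
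\[
\cR=\varprojlim\fS[1/p]/\xi^r=L[[u-\varpi]]
\]
is a subring of $\Bdr^+$ which contains $L[\eta]$. It carries the $L$-linear derivation $\partial=d/du$, and $u\partial\eta=1$. Let $\cD\subset\cR$ be the ring of elements whose class modulo $\xi^r$ lies in $\sum_{i<r}\fS\,\xi^i/i!$ for every $r$. Then $\cD\subset\hA$ and $\partial\cD\subset\cD$. Put
\[
\cT=\{g\in\cR\mid Qg\in\cD\text{ for some non-zero }Q\in\cO_0[u]\}.
\]
This is an $L_0$-algebra. It is stable under $u\partial$, because $Q^2\partial g=Q\,\partial(Qg)-(\partial Q)\,Qg$.

\emph{Step 1: $y\in\cT$.} The sequence $(p,u)$ is regular on $\Ainf$, and $\Ainf$ is $(p,u)$-adically complete. Lifting a basis of $\Ainf/(p,u)$ over the residue field of $\fS$ identifies $\Ainf$ with the completion of a free $\fS$-module. So there is an $\fS$-linear map $\psi:\Ainf\to\fS$ with $\psi(a)\ne0$. After inverting $p$ and completing along $\xi$, it becomes an $\cR$-linear map $\Bdr^+\to\cR$, which sends $\hA$ into $\cD$. Hence $\psi(a)y=\psi(ay)\in\cD$. By Weierstrass preparation, $\psi(a)$ is a non-zero polynomial times a unit of $\fS$. Thus $y\in\cT$.

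\emph{Step 2: $L\cap\cT=L_0$.} Let $g\in L$ with $Qg\in\cD$. Applying $\partial^{\deg Q}$ gives $g\in\cD[1/p]\subset\hA[1/p]$. So $g\in L_0$ by Lemma \ref{special}\,$(i)$.

\emph{Step 3: $y\in L$.} Suppose that $y=\sum_{i\le k}c_i\eta^i$ with $c_i\in L$, $k\ge1$ and $c_k\ne0$. The elements
\[
(u\partial)^ky=k!\,c_k,\qquad (u\partial)^{k-1}y=k!\,c_k\,\eta+(k-1)!\,c_{k-1}
\]
lie in $\cT$. By Step 2 we have $c_k\in L_0$, so $\eta+c\in\cT$ for some $c\in L$. Choose $Q=\sum_{i=e}^mQ_iu^i$ in $\cO_0[u]$, with $Q_e\ne0$ and $Q\cdot(\eta+c)\in\cD$. Then $\cD$ contains
\[
u^{m-e}\,\partial^{m+1}\bigl(Q\cdot(\eta+c)\bigr)=\sum_{i=e}^m(-1)^{m-i}\,i!\,(m-i)!\,Q_i\,u^{i-e-1}.
\]
The terms with $i>e$ lie in $\cO_0[u]$. It follows that $u^{-1}\in\cD[1/p]\subset\hA[1/p]$, which contradicts Lemma \ref{special}\,$(ii)$.

Hence $y\in L\cap\cT=L_0$.
\end{proof}

\subsection{Bounded periods are crystalline}

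\begin{prop}\label{key}
Let $V$ be a de Rham representation of $\Gal(\Qb/K_\nu)$ such that $\Ddr(V)\subset V\otimes\Bdr^+$. Then
\[
\Ddr(V)\cap(V\otimes_{\Z_p}\hA)=\Dcr(V)\ \subset\ V\otimes_{\Z_p}\varphi(\Acr).
\]
\end{prop}

\begin{proof}
Let $b\in\Bcr$ be a coordinate of an element of $\Dcr(V)$ in a basis of $V$. Since $\Dcr(V)$ is stable under $\varphi$, we have $\varphi^m(b)\in\Bdr^+$ for all $m\ge0$. By \cite[Th\'eor\`eme 5.3.7]{Fontaine}, this implies $\varphi^2(b)\in\Acr[1/p]$. As $\varphi$ is bijective on $\Dcr(V)$, we get
\[
\Dcr(V)=\varphi^3\Dcr(V)\subset V\otimes\varphi(\Acr)\subset V\otimes\hA.
\]

Conversely, let $x\in\Ddr(V)\cap(V\otimes\hA)$. By the $p$-adic monodromy theorem \cite{Berger}, $V$ becomes semistable over a finite extension $L$ of $K_\nu$. With $\eta$ as above, we realize $\Bst$ as the polynomial ring $\Bcr[\eta]\subset\Bdr$, and we put $N=d/d\eta$ \cite{Fontaine}. Let $(e_i)$ be an $L_0$-basis of $(V\otimes\Bst)^{\Gal(\Qb/L)}$, a space on which $N$ is nilpotent. By semistability, $(e_i)$ is a $\Bst$-basis of $V\otimes\Bst$, and $x\in\sum Le_i$.

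The vectors
\[
e'_i=\sum_{k\geq0}\frac{(-\eta)^k}{k!}\,N^ke_i
\]
are obtained from the $e_i$ by a matrix which is invertible over $L_0[\eta]$. They are killed by $N$. They therefore form a $\Bcr$-basis of $(V\otimes\Bst)^{N=0}=V\otimes\Bcr$, and
\[
x=\sum_iy_ie'_i\qquad\text{with }y_i\in L[\eta].
\]

Let $\mu=[\varepsilon]-1\in\Ainf$, where $\varepsilon$ is a compatible system of primitive $p$-power roots of unity. One has $\Bcr=\Acr[1/p\mu]\subset\hA[1/p\mu]$. So $(e'_i)$ is also a basis of $V\otimes\hA[1/p\mu]$ over $\hA[1/p\mu]$. Comparing coordinates in $V\otimes\Bdr$, we find $y_i\in\hA[1/p\mu]$. Lemma \ref{log} now gives $y_i\in L_0$. Thus $x$ lies in $V\otimes\Bcr$. Being Galois invariant, it lies in $\Dcr(V)$.
\end{proof}

\begin{rem}\label{two}
Take $\varpi=p$ and $\xi=p-u$. Then $\varphi(\xi^i/i!)$ is $p^i/i!$ times a unit of $\Acr$. This tends to $0$ if $p$ is odd, but not if $p=2$. This is why Lemma \ref{frob} is confined to a subring of $\Acr$.

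Moreover, the coefficient of $\xi^i/i!$ in $\eta=-\sum_{i\geq1}\xi^i/(ip^i)$ is $-(i-1)!/p^i$. For $p=2$ its absolute value grows only polynomially in $i$. The logarithmic periods of a Tate curve over $\Q_2$ thus have denominators of polynomial growth. Boundedness in Definition \ref{bounded} cannot be relaxed to subexponential growth.
\end{rem}

\end{document}
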